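# Products of free tuples: a resolvent proof of the Nica–Speicher formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica and Speicher proved that the $R$-transform of the componentwise product of two free $n$-tuples is the boxed convolution of their $R$-transforms. We prove this directly from the definitions. Two elementary block decompositions show how to centre the variables. One algebraic identity then writes the relevant resolvent as $1$ plus alternating products of centred elements. The proof does not use the vanishing of mixed cumulants, the formula for cumulants with products as arguments, Möbius inversion, or the order structure of non-crossing partitions.

## 1. The theorem

Let $\mathcal A$ be a unital complex algebra and $\varphi:\mathcal A\to\mathbb C$ a linear functional with $\varphi(1)=1$. Elements of $\ker\varphi$ are *centred*. Two unital subalgebras are *free* if every nonempty product of centred elements, taken alternately from the two, is centred. Two tuples are free if the unital subalgebras they generate are free.

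A *scalar series* is a formal power series $f=\sum_I f_Iz_I$ with complex coefficients in noncommuting variables $z_1,\dots,z_n$. Here $I=i_1\cdots i_k$ runs over words in $\{1,\dots,n\}$, and $z_I=z_{i_1}\cdots z_{i_k}$, with $z_\emptyset=1$. We use the same notation for products from any $n$-tuple.

Let $NC(k)$ be the set of non-crossing partitions of $\{1,\dots,k\}$. For $\pi\in NC(k)$ put $f_\pi(I)=\prod_{B\in\pi}f_{I|B}$, where $I|B$ is the subword of $I$ in the positions $B$.

The *$R$-transform* $R_x$ of $x=(x_1,\dots,x_n)\in\mathcal A^n$ is the scalar series $f$ without constant term defined recursively by the moment–cumulant formula ([9]; [6, (3.13)])

$$
\varphi(x_I)=\sum_{\pi\in NC(|I|)}f_\pi(I)\qquad(I\neq\emptyset).\tag{1}
$$

The *Kreweras complement* $K(\pi)$ is the partition of $\{1,\dots,k\}$ in which two points $s<s'$ share a block exactly when

$$
(s,s']=\{s+1,\dots,s'\}\ \text{ is a union of blocks of }\pi.\tag{2}
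$$

This is the usual definition. With $1,\bar1,\dots,k,\bar k$ placed around a circle, (2) says that the chord from $\bar s$ to $\bar s'$ misses the convex hull of every block.

The *boxed convolution* of scalar series $f,g$ without constant term is

$$
f\star g=\sum_{I\ne\emptyset}\ \sum_{\pi\in NC(|I|)}f_\pi(I)\,g_{K(\pi)}(I)\,z_I.\tag{3}
$$

**Theorem** (Nica–Speicher [6, Theorem 1.4]). *If $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_n)$ are free, then*

$$
R_{(a_1b_1,\dots,a_nb_n)}=R_a\star R_b .
$$

No traciality, positivity or nonvanishing of means is assumed.

## 2. Earlier proofs and what is new

The original proof [6] starts from Speicher's theorem that mixed cumulants of free variables vanish [9]. It derives a formula for moments and converts it to one for cumulants. The conversion uses the associativity of $\star$, which is proved with relative Kreweras complements and an embedding of $NC(k)$ in the symmetric group.

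The simplest earlier proof I know is that of Krawczyk and Speicher [4, Proposition 2.4]; see also [7, Theorem 14.4]. It is a short deduction from three results:

1. The formula for cumulants with products as arguments [4, Theorem 2.2].
2. The vanishing of mixed cumulants. The textbook proof [7, Lecture 11] is an induction using result 1 and a separate lemma on cumulants with an argument equal to $1$.
3. The fact that a non-crossing interlacing of $\pi$ and $\rho$ has join $1_{2k}$ with $\{\{1,2\},\dots,\{2k-1,2k\}\}$ exactly when $\rho=K(\pi)$.

Result 2 is the only place where freeness enters that proof, and it is itself a special case of the Theorem (see §4).

**What is new** is a proof that needs none of these three results. Its key step is the factorization (8) below, which to my knowledge has not appeared before. The only combinatorial operation is to fix one block and sum over what lies in its gaps. Freeness is used once, in its defining form. The simplification claimed is for the whole route from the definitions to the Theorem: that route is all in §3, which invokes no outside result.

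Several ideas come from earlier work.

- Factoring a resolvent into alternating centred terms is Haagerup's method for the one-variable $R$- and $S$-transforms [3]; see also Lehner [5]. The $S$-transform argument there requires nonzero means.
- The series $U$ in Lemma 1 is the generating function of Anshelevich's free Appell polynomials [1]. The proof of that lemma is essentially the standard derivation of the functional equation for the $R$-transform [7, Lecture 16].
- The series $p_i,q_i$ in Lemma 2 are multivariable versions of the incomplete boxed convolutions of [7, Lecture 18]. Related recursions appear in [2, 8, 10], where they are linked to freeness through the vanishing of mixed cumulants.

## 3. The proof

We work with formal series in $z_1,\dots,z_n$ with coefficients in $\mathcal A$. The $z_i$ commute with $\mathcal A$ but not with one another. Every series with constant term $1$ is invertible, by the geometric series.

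Let $E$ apply $\varphi$ to each coefficient. Scalar series can be pulled out of $E$ on the left and on the right. Call a series $u$ *centred* if $Eu=0$, that is, if all its coefficients are centred.

For a scalar series $f$ without constant term, define $f_{\bullet i}$ and $f_{i\bullet}$ by removing the last or the first letter:

$$
f=\sum_i f_{\bullet i}\,z_i=\sum_i z_i\,f_{i\bullet}.\tag{4}
$$

### The $R$-transform centres a resolvent

**Lemma 1.** *Let $x\in\mathcal A^n$ and $f=R_x$.*

*(a) Let $w_1,\dots,w_n$ be scalar series without constant term, and put $U=\bigl(1+f(w)-\sum_jx_jw_j\bigr)^{-1}$. Then*

$$
EU=1,\qquad E(Ux_i)=f_{\bullet i}(w),\qquad E(x_iU)=f_{i\bullet}(w).
$$

*(b) If $h$ is a scalar series without constant term and $W=\bigl(1+h-\sum_jx_jz_j\bigr)^{-1}$ satisfies $EW=1$, then $h=f$.*

*Proof.* (a) In formula (1) for $\varphi(x_Jx_i)$, fix the block containing the last position. The other blocks form arbitrary non-crossing partitions of the gaps. Summing over them by (1) gives

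$$
\varphi(x_Jx_i)=\sum_{J=J_0j_1J_1\cdots j_rJ_r}f_{j_1\cdots j_ri}\ \varphi(x_{J_0})\cdots\varphi(x_{J_r}),\tag{5}
$$

where $r\ge0$, the $j$'s are letters, and the words $J_0,\dots,J_r$ may be empty. Fixing the block of the first position gives the same formula for $\varphi(x_ix_J)$, with $f_{ij_1\cdots j_r}$ in place of $f_{j_1\cdots j_ri}$.

For scalar series $t_1,\dots,t_n$ without constant term, put

$$
G=\Bigl(1-\sum_jx_jt_j\Bigr)^{-1}=\sum_Jx_Jt_J,\qquad M=EG.
$$

Choose $t$ so that $t_jM=w_j$ for all $j$. This is possible because the equations $t_j=w_j-t_j(M-1)$ determine $t$ degree by degree. Multiplying (5) and its companion by $t_J$ and summing over $J$ gives

$$
E(Gx_i)=Mf_{\bullet i}(w),\qquad E(x_iG)=Mf_{i\bullet}(w).\tag{6}
$$

Since $G=1+\sum_iGx_it_i$, we have $M=1+M\sum_if_{\bullet i}(w)t_i$. Multiply by $M^{-1}$ on the left and $M$ on the right to get $M=1+f(w)$. Hence

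$$
U^{-1}=M-\sum_jx_jt_jM=G^{-1}M.
$$

So $U=M^{-1}G$, and (a) follows from $EG=M$ and (6).

(b) Take $w=z$ in (a). Then $W-U=W(f-h)U$ is centred. If $f\neq h$, its lowest-degree part equals that of $f-h$. That part is scalar and nonzero, so it is not centred, a contradiction. ∎

### The boxed convolution factors

**Lemma 2.** *Let $h=f\star g$. There are scalar series $p_i,q_i$ such that, writing $zp=(z_ip_i)_i$ and $qz=(q_iz_i)_i$,*

$$
q_i=f_{\bullet i}(zp),\qquad p_i=g_{i\bullet}(qz),\qquad h=g(qz)=\sum_iq_iz_ip_i=f(zp).\tag{7}
$$

*Proof.* Call a pair $(I,\pi)$ in (3) a *diagram*, and call its term in (3) its *weight*. A diagram is *irreducible* if its first and last points share a block of $\pi$. By (2), the last point is then a singleton of $K(\pi)$. The *reduced weight* of an irreducible diagram is its weight with the $g$-factor of this singleton omitted.

Define $q_i$ by letting $q_iz_i$ be the sum of the reduced weights of all irreducible diagrams with last letter $i$. Define $p_i=g_{i\bullet}(qz)$.

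Every diagram is uniquely a concatenation of irreducible ones $D_1,\dots,D_m$. An interval that is a union of blocks and contains either end of some $D_\ell$ contains all of $D_\ell$. So, by (2), the last points of $D_1,\dots,D_m$ form one block of $K(\pi)$, and its other blocks are those counted in the reduced weights of the $D_\ell$. If the last letters are $i_1,\dots,i_m$, the weight is therefore $g_{i_1\cdots i_m}$ times the ordered product of the reduced weights. Summing gives $h=g(qz)$.

An irreducible diagram with last letter $i$ consists of its outer block, with letters $j_1\cdots j_ri$ ($r\geq0$), and a possibly empty sequence of irreducible diagrams in each of the $r$ gaps. An interval satisfying (2) omits the point $1$, so it avoids the outer block and lies within one gap. As before, the outer point just before a gap and the last points of the diagrams in that gap form one block of $K(\pi)$. Apart from the final singleton, the other blocks are those counted in the reduced weights of the inserted diagrams.

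Thus an outer point with letter $j$, together with all fillings of the gap after it, contributes $z_jg_{j\bullet}(qz)=z_jp_j$. Hence

$$
q_iz_i=\sum_{r\ge0}\ \sum_{j_1,\dots,j_r}f_{j_1\cdots j_ri}\,(z_{j_1}p_{j_1})\cdots(z_{j_r}p_{j_r})\,z_i=f_{\bullet i}(zp)\,z_i ,
$$

so $q_i=f_{\bullet i}(zp)$. Finally, (4) shows that $g(qz)$ and $f(zp)$ both equal $\sum_iq_iz_ip_i$. ∎

### Proof of the Theorem

Let $f=R_a$, $g=R_b$ and $h=f\star g$, and take $p_i,q_i$ from Lemma 2. By Lemma 1(b), it suffices to show that

$$
W=\Bigl(1+h-\sum_ia_ib_iz_i\Bigr)^{-1}
$$

satisfies $EW=1$.

Expand $a_iz_ib_i$ around $q_iz_ip_i$. Since $h=\sum_i q_iz_ip_i$, this gives $W^{-1}=1-\alpha-\beta-\gamma$, where

$$
\alpha=\sum_i(a_i-q_i)z_ip_i,\qquad
\beta=\sum_iq_iz_i(b_i-p_i),\qquad
\gamma=\sum_i(a_i-q_i)z_i(b_i-p_i).
$$

By (7), $U=(1-\alpha)^{-1}$ is the series of Lemma 1(a) for $x=a$, $w=zp$. Likewise $V=(1-\beta)^{-1}$ is that series for $x=b$, $w=qz$. Therefore

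$$
EU=EV=1,\qquad E(Ua_i)=q_i,\qquad E(b_iV)=p_i .
$$

So the following series, where $1\le i\le n$, are all centred:

$$
\begin{aligned}
u_0&=U\alpha=U-1, &\qquad u_i&=U(a_i-q_i)z_i,\\
v_0&=\beta V=V-1, & v_i&=(b_i-p_i)V.
\end{aligned}
$$

The $u$'s have no constant term, and their coefficients lie in the unital algebra generated by $a$. The coefficients of the $v$'s lie in the unital algebra generated by $b$.

From $W^{-1}=(1-\alpha)(1-\beta)-\alpha\beta-\gamma$ we get $UW^{-1}V=1-\sum_{i=0}^nu_iv_i$. Inverting,

$$
\boxed{\;W=(1+v_0)\,\sum_{m\ge0}\Bigl(\sum_{i=0}^nu_iv_i\Bigr)^{m}\,(1+u_0).\;}\tag{8}
$$

Multiply out. Apart from the term $1$, every term is a nonempty product in which $u$'s and $v$'s alternate. Each coefficient of such a product is a finite sum of alternating products of centred elements of the two algebras, so it is centred by the definition of freeness. Hence $EW=1$. ∎

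## 4. The tools of the original proof as consequences

The two main tools of [6] now follow from the Theorem. Neither was used above.

**Vanishing of mixed cumulants.** Let $x=(x_1,\dots,x_m)$ and $y=(y_{m+1},\dots,y_n)$ be free, and split $z=(z',z'')$ accordingly. Take $a=(x,1,\dots,1)$ and $b=(1,\dots,1,y)$. Lemma 1 gives

$$
R_a=R_x(z')+\sum_{i>m}z_i,\qquad R_b=\sum_{i\le m}z_i+R_y(z''),
$$

because the added linear terms cancel in the resolvents. In (7) we then have $p_i=1$ for $i\le m$ and $q_i=1$ for $i>m$. It follows that $p_i=(R_y)_{i\bullet}(z'')$ for $i>m$. By the Theorem,

$$
R_{(x,y)}=R_a(zp)=R_x(z')+\sum_{i>m}z_ip_i=R_x(z')+R_y(z'').
$$

**Associativity of $\star$.** By (1) and the free product construction [7, Lecture 6], any three scalar series without constant term are the $R$-transforms of three free tuples $a,b,c$. Applying the Theorem to $(a_ib_i)c_i=a_i(b_ic_i)$ shows that $\star$ is associative.

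In particular, (1) says that the moment series $\sum_{I\ne\emptyset}\varphi(x_I)z_I$ equals $R_x\star\mathit{Zeta}$, where $\mathit{Zeta}=\sum_{I\neq\emptyset}z_I$. Convolving with the $\star$-inverse $\mathit{Moeb}$ of $\mathit{Zeta}$ recovers the equivalent form [6, (3.12)] of the definition of $R_x$.
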